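\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}
\usepackage[T1]{fontenc}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{The complete sequence of density waves of dipolar bosons on a lattice ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bosons on a ring lattice with dipoles perpendicular to the ring, at any integer filling and with no cutoff on the range of the interaction or on the site occupation. At zero hopping we prove that the only phases of a large ring are crystals of equal, equally spaced clusters. As the dipolar coupling grows, their period takes every value $p=1,2,3,\dots$, and consecutive periods meet at direct first-order transitions. The proof also gives the exact ground states of finite commensurate rings. For arbitrary hopping we bound the deviation of the number variance from its plateau values. For small hopping we prove that each crystal keeps true long-range order, with an exponentially decaying one-body density matrix.
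\end{abstract}

\maketitle

Optical lattices allow Hubbard models to be built with adjustable parameters and read out site by site. With magnetic atoms the interaction extends over many sites \cite{baier}, and the resulting density waves have been imaged \cite{su}. It is then natural to ask which arrangements a long-range repulsion can produce.

In one dimension the answer is known when multiple occupation is forbidden. A convex repulsion spreads the particles as evenly as possible, and the ground states form a devil's staircase, with infinitely many phases between any two \cite{hubbard,bak,shi}. Weakening the on-site repulsion destroys convexity. Doubly occupied patterns and further staircases then appear \cite{burnell,wikberg}. Proofs that particles gather into clusters exist for certain bounded potentials on the continuous line \cite{suto,edwin}. There the spacing adjusts freely, so the competition between neighboring integer periods does not arise.

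Maik \textit{et al.}\ \cite{maik} diagonalized the model of eight dipolar bosons on a ring of eight sites. They found a series of density waves with growing clusters, separated by crossovers resembling first-order transitions, and noted that the patterns depend on the size of the ring. The closest later work is that of \L\k{a}cki \textit{et al.}\ \cite{lacki} on the chain at unit filling. They reported density waves of periods 2, 3 and 4 with first-order transitions between them, anticipated the longer periods, and gave the couplings at which the energies of consecutive periods cross. Their density matrix renormalization group calculation uses a 12-site cell, an interaction range of 20 sites and at most five bosons per site. Neither this calculation nor a comparison of chosen patterns excludes unequal clusters, mixed spacings, or a narrow staircase near a crossing.

Here we exclude all of these at zero hopping, for every period and every integer filling, and then prove that each phase survives quantum fluctuations. The main tool is a sharp inequality for nonnegative sequences, which is saturated by two different crystals at once.

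Take $N=\rho M$ bosons on $M$ sites, with $\rho$ a positive integer. Up to a constant, the Hamiltonian is
\begin{align}
\hat H&=-J\sum_i(\hat b_i^\dagger\hat b_{i+1}+{\rm h.c.})+E(\hat n),\\
E(n)&=\frac U2\sum_i n_i^2+V\sum_{i<j}v(j-i)\,n_in_j,
\end{align}
where $J\ge0$ and $U,V>0$. Distances are measured along chords, so $v(r)=[\sin(\pi/M)/\sin(\pi r/M)]^3$. Each pair is counted once, which gives the particle-hole gap $U-V$ quoted in Ref.~\cite{maik}. A \emph{$p$-crystal of phase $\alpha$} has $p\rho$ bosons on each site $i\equiv\alpha\pmod p$ and none elsewhere. It fits on the ring when $p$ divides $M$.

The interaction is a positive mixture of periodized exponentials,
\[
G_t(r)=\sum_{k\in\mathbb Z}e^{-t|r+kM|}=\frac{\cosh t(r-M/2)}{\sinh(tM/2)},
\]
where $0\le r\le M$. To see this, apply $\frac12(1+\partial_\theta^2)$ to the standard integral
\[
\frac1{\sin\theta}=\int_0^\infty\frac{\cosh y(\theta-\pi/2)}{\cosh(\pi y/2)}\,dy .
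\]
The left side becomes $\sin^{-3}\theta$. Setting $\theta=\pi r/M$ and $y=tM/\pi$ gives $v(r)=\int_0^\infty\nu(t)G_t(r)\,dt$ for $0<r<M$, with
\be
\nu(t)=\frac12\Big(\frac M\pi\sin\frac\pi M\Big)^{3}\Big(t^2+\frac{\pi^2}{M^2}\Big)\tanh\frac{tM}2>0 .
\ee
For real $p\ge1$ define
\be
F(p)=\int_0^\infty\nu(t)\,p\Big[\coth\frac{tp}2-\coth\frac{tM}2\Big]dt .
\ee
The function $f(y)=y\coth(ty/2)$ is strictly convex on $y>0$, with $0<f'<1$. Hence the numbers $u_p=F(p)-F(p+1)$ are positive and strictly decreasing. We set $u_0=\infty$ and write
\[
e_p=\frac{\rho^2}2[Up+VF(p)],\qquad \sigma=\frac1{\rho^2M}\sum_in_i^2 .
\]

\medskip\noindent\textbf{Theorem 1.} \textit{Let $p\ge1$ be an integer with $u_p\le U/V\le u_{p-1}$, and put $\Lambda=\min(U-Vu_p,\,Vu_{p-1}-U)$. All nonnegative occupations with mean $\rho$, integer or not, satisfy}
\be
E(n)\ge Me_p+\tfrac12\rho^2M\Lambda\,|\sigma-p| .
\label{main}
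\ee
\textit{The configurations on the ring with $E(n)=Me_p$ are exactly:}

(a) \textit{the $p$-crystals, if $\Lambda>0$;}

(b) \textit{the $p$- and $(p+1)$-crystals, if $U/V=u_p$ and $p\ge2$;}

(c) \textit{those with $n_{i+2}=n_i$, if $U/V=u_1$.}
\medskip

We first treat a single exponential. Fix $t>0$. For an $\ell$-periodic sequence $x_i\ge0$ on $\mathbb Z$ let
\[
\phi_i=\sum_{j\in\mathbb Z}e^{-t|i-j|}x_j,\qquad Q(x)=\sum_{i=1}^{\ell}x_i\phi_i .
\]
Let $y\mapsto cy+\kappa$ be the line meeting the graph of $f$ at $p$ and $p+1$. Then $0<c<1$, and $\kappa>0$ because $f(y)/y$ decreases. By convexity,
\be
f(g)\ge cg+\kappa\quad\text{for all integers }g\ge1 .
\label{chord}
\ee

\noindent\textbf{Lemma 1.} \textit{For every such sequence,}
\be
W(x):=Q(x)-\sum_{i=1}^\ell\big(cx_i^2+2\kappa x_i-\kappa\big)\ge0 .
\ee

\noindent\textit{Proof.} We cut the sequence into segments and reflect them, a strategy familiar from chessboard estimates \cite{gll}. Here a cut is allowed only at certain sites, and a separate argument is needed when there is no such site.

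Split each occupation into a right and a left part,
\be
x_i=a_i^++a_i^-,\qquad a_i^\pm=\frac{\phi_i\cosh t-\phi_{i\pm1}}{2\sinh t}.
\label{split}
\ee
For any real field $\phi$ on a segment $[i,j]$, use Eq.~(\ref{split}) to define the interior $x_k$ and the end values $a_i^+,a_j^-$. Set
\begin{align*}
S[i,j]={}&\kappa(j-i)+\sum_{i<k<j}x_k(\phi_k-2\kappa-cx_k)\\
&+a_i^+(\phi_i-2\kappa-2ca_i^+)\\
&+a_j^-(\phi_j-2\kappa-2ca_j^-).
\end{align*}
For $i<k<j$ we have the identity
\be
S[i,j]=S[i,k]+S[k,j]+c\,(a_k^--a_k^+)^2 .
\label{cut}
\ee
Call a segment \emph{admissible} if $a_i^+$, $a_j^-$ and all interior $x_k$ are nonnegative. At a maximum $k$ of the periodic field both $a_k^\pm\ge0$, and $W=S[k,k+\ell]+c(a_k^--a_k^+)^2$. It therefore suffices to show that $S\ge0$ on admissible segments.

Consider first a \emph{gap}, that is, a segment of length $g=j-i$ with empty interior. There $\phi_k$ is a combination of $e^{\pm tk}$, which gives
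\be
\begin{aligned}
m&:=a_j^-+a_i^+=\tfrac12(\phi_j+\phi_i)\tanh(tg/2),\\
s&:=a_j^--a_i^+=\tfrac12(\phi_j-\phi_i)\coth(tg/2).
\end{aligned}
\label{ms}
\ee
Thus $S[i,j]$ equals
\begin{align*}
P_g(m,s)={}&[\coth(tg/2)-c]\,m^2-2\kappa m+\kappa g\\
&+[\tanh(tg/2)-c]\,s^2 .
\end{align*}
By Eq.~(\ref{chord}), $P_g(m,0)\ge\kappa(m-g)^2/g\ge0$. Since $\coth y+\tanh y=2\coth2y$, also $P_g(m,m)=\frac12P_{2g}(2m,0)\ge0$. As $P_g$ is affine in $s^2$, it is nonnegative for $|s|\le m$. This covers all admissible gaps, and in particular segments of length one.

Now use induction on the length $L$. Reflection at both ends identifies admissible fields on $[0,L]$ with even, $2L$-periodic sequences $x\ge0$, where $x_0=2a_0^+$, $x_L=2a_L^-$ and $S=W/2$. Because $Q\ge\sum x_i^2$ and $c<1$, the minimum of $S$ is attained. At a minimizer,
\be
\phi_k=\kappa+cx_k\quad\text{whenever }x_k>0 .
\label{EL}
\ee
If the interior of the minimizer is empty, we are done. If an occupied interior site has both $a_k^\pm\ge0$, Eq.~(\ref{cut}) and the induction hypothesis give $S\ge0$.

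Otherwise each occupied interior site has exactly one negative part. By reflection we may assume that some such site has $a_k^+<0$. Since $\phi>0$, every gap has $m>0$. The next occupied interior site therefore has $a^->0$, and hence $a^+<0$. Continuing, the last occupied interior site $i$ has $a_i^+<0<a_i^-$. So $[0,i]$ is admissible and $S[0,i]\ge0$.

On the remaining gap $[i,L]$ we have $a_L^-=m-a_i^+>0$, so Eq.~(\ref{EL}) holds at both ends. Put $y=a_i^--a_i^+$. Then
\[
y=x_i+s-m>s-m>0 .
\]
Equation~(\ref{EL}) gives $\phi_L-\phi_i=c(2s-y)$, which by Eq.~(\ref{ms}) reads
\[
2s\,[c-\tanh(tg/2)]=cy .
\]
Consequently
\[
P_g(m,m)-P_g(m,s)=cy\,\frac{s^2-m^2}{2s}\le cy^2 .
\]
The last term of Eq.~(\ref{cut}) makes up this deficit, so $S[0,L]\ge S[0,i]+P_g(m,m)\ge0$. \hfill$\square$

\medskip\noindent\textit{Proof of Theorem 1.} With $x=n/\rho$, Lemma 1 states that
\be
\frac{Q(n)}{\rho^2M}\ge(p+1-\sigma)f(p)+(\sigma-p)f(p+1).
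\label{interp}
\ee
The dipolar energy is $\frac V2\int\nu\,[Q(n)-G_t(0)\sum n_i^2]\,dt$. Integrating Eq.~(\ref{interp}) gives
\[
E(n)-Me_p\ge\tfrac12\rho^2M(U-Vu_p)(\sigma-p).
\]
For $p\ge2$, the lemma for $p-1$ gives the same inequality with $u_{p-1}$ in place of $u_p$. For $p=1$ we always have $\sigma\ge1$. This proves Eq.~(\ref{main}).

The listed configurations have energy $Me_p$ by direct substitution. Conversely, suppose $E(n)=Me_p$, taking $p=1$ in case (c). Then Eq.~(\ref{interp}) is an equality for all $t$. Let $\chi_p(r)$ be 1 if $p$ divides $r$ and 0 otherwise, so that $f(p)=p\sum_r\chi_p(r)e^{-t|r|}$. Comparing powers of $e^{-t}$ determines $K(r)=\sum_in_in_{i+r}/(\rho^2M)$:
\[
K(r)=(p+1-\sigma)p\,\chi_p(r)+(\sigma-p)(p+1)\chi_{p+1}(r).
\]
If $\sigma=p$, as Eq.~(\ref{main}) requires in case (a), then $K(p)=K(0)$ and $K(r)=0$ for $0<r<p$. So $n$ is a $p$-crystal. Likewise $\sigma=p+1$ gives a $(p+1)$-crystal.

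For any other $\sigma$, both $p$ and $p+1$ occur as distances between occupied sites of the periodic extension, and every such distance is a multiple of one of them. Let $0$ and $p$ be occupied. If an occupied site $k$ were not a multiple of $p$, then $p+1$ would divide both $k$ and $k-p$, which is impossible. All distances are thus multiples of $p$, a contradiction for $p\ge2$. This proves (b). In case (c), $K(2)=K(0)$ gives $n_{i+2}=n_i$. \hfill$\square$
\medskip

As $M\to\infty$, $\nu(t)\to t^2/2$ and $F(p)\to2\zeta(3)/p^2$. The windows of Theorem 1 then cover all couplings, with boundaries
\be
\Big(\frac VU\Big)_{p\to p+1}=\frac{p^2(p+1)^2}{2\zeta(3)\,(2p+1)} .
\label{crit}
\ee
These values, $0.555,\ 2.995,\ 8.557,\ 18.49,\dots$, are the crossings of Ref.~\cite{lacki}. Theorem 1 shows that there are no other transitions, at any integer filling. Indeed, even when $p$ does not divide $M$, a crystal with one imperfect cell has energy $Me_p+o(M)$. The ground-state energy per site therefore tends to $\min_pe_p$, which is piecewise linear with a kink at each point (\ref{crit}). The three-cluster states $(3,3,2)$ and $(4,2,2)$ of Ref.~\cite{maik} stand in for the period-3 crystal, which does not fit on eight sites.

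The proof used only the positivity of $\nu$. Theorem 1 thus also holds for the periodized powers $r^{-s}$, $s>1$, where $\nu\propto t^{s-1}$. It holds as well for the periodized, confinement-dependent interaction of Ref.~\cite{lacki}, where $\nu\propto t^2e^{-t^2/2B}$ with $B$ the confinement parameter.

We now turn on the hopping. For $J>0$ the ground state is unique, positive and rotation invariant, by the Perron-Frobenius theorem. The kinetic energy is at least $-2JN$ and has zero mean in a crystal. So $\langle E\rangle\le Me_p+2JN$ when $p$ divides $M$. For the variance $\Delta^2=\langle\hat n_i^2\rangle-\rho^2$, Eq.~(\ref{main}) gives
\be
\Big|\frac{\Delta^2}{\rho^2}-(p-1)\Big|\le\frac{4J}{\rho\Lambda}.
\label{var}
\ee
This holds for every $J$, and for incommensurate $M$ up to a term that vanishes as $M\to\infty$. On a large ring each step of $\Delta^2/\rho^2$ thus has unit height and a width in $U$ of order at most $J/\rho$. At high filling the steps are sharp whatever the fixed value of $J$.

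Equation~(\ref{var}) does not establish long-range order, which any nonzero density of free domain walls would destroy. The next result does. From here on $F$, $u_p$ and $e_p$ denote their limits as $M\to\infty$.

\medskip\noindent\textbf{Theorem 2.} \textit{Fix $\rho$, $p$ and $U,V$ with $u_p<U/V<u_{p-1}$. For every $\eta>0$ there are $J_0,M_0,C_0>0$ such that, for $0<J<J_0$ and all multiples $M\ge M_0$ of $p$, the ground state satisfies}
\begin{align}
\big|\langle\hat n_i\hat n_j\rangle-p\rho^2\chi_p(i-j)\big|&\le\eta,\label{lro}\\
0\le\langle\hat b_i^\dagger\hat b_j\rangle&\le C_0e^{-|i-j|}\label{obdm}
\end{align}
\textit{for all $i,j$, where $|i-j|$ is the distance along the ring.}
\medskip

We first show that defects cost energy. Put $d_j=0$ if $(n_j,\dots,n_{j+p-1})$ has exactly one nonzero entry, equal to $p\rho$. Otherwise put $d_j=1+n_j$ and call $j$ a \emph{defect}. A stretch without defects is a piece of one crystal, and always $n_j\le p\rho+d_j$. Below, $C$ denotes constants that depend only on $U,V,p,\rho$.

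Let $X$ be a word of $\ell$ integer occupations containing $N_X>0$ bosons. Repeat it periodically on $\mathbb Z$, and let $\mathcal E(X)$ be the energy per period with interaction $V/r^3$. Define
\[
\Omega(X)=\mathcal E(X)-e_p\,(2N_X/\rho-\ell),
\]
which vanishes on $p$-crystals.

\medskip\noindent\textbf{Lemma 2.} \textit{If $u_p<U/V<u_{p-1}$, there is $\epsilon>0$ such that $\Omega(X)\ge\epsilon\sum_{j=1}^\ell d_j^2$ for all $X$.}

\medskip\noindent\textit{Proof.} At the endpoints of the window,
\be
\Omega=\frac{V\rho^2}4\int_0^\infty t^2\,W(n/\rho)\,dt ,
\label{omega}
\ee
with $W$ built on the corresponding chord of $f$. So $\Omega\ge0$ there by Lemma 1. Also, $\Omega$ is affine in $U$, and for $p=1$ its slope is $\frac12\sum(n_j-\rho)^2\ge0$. It is therefore enough to prove the claim at one interior point. We take $U/V=-F'(p)$. There Eq.~(\ref{omega}) holds with the tangent in place of the chord, that is, with $c=f'(p)\in(0,1)$ and $\kappa=f(p)-cp>0$.

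For the tangent, $W\ge0$ is a weighted form of the optimality of equal spacing on the line \cite{cohn}. We need a quantitative version. Let
\[
A_j=\sum_{i\le j}n_ie^{-t(j-i)},\qquad B_j=A_j-n_j=e^{-t}A_{j-1},
\]
and $\delta_j=t^{-1}\ln(A_j/B_j)$, which vanishes on empty sites. Summing over the occupied sites in one period, we have $\sum\delta_j=\ell$ and
\[
Q(n)=\sum(A_j^2-B_j^2)=\sum n_j^2\coth(t\delta_j/2).
\]
Hence $\rho^2W(n/\rho)=\sum w_j$, where
\begin{align*}
w_j&=n_j^2[\coth(t\delta_j/2)-c]-2\kappa\rho n_j+\kappa\rho^2\delta_j\\
&=\frac{n_j^2[f(\delta_j)-c\delta_j-\kappa]+\kappa(n_j-\rho\delta_j)^2}{\delta_j}.
\end{align*}
The second form is nonnegative and vanishes only at $(n_j,\delta_j)=(p\rho,p)$.

Now let $t\in[1,2]$. Consecutive occupied sites $i<i'$ satisfy
\be
i'-i=\delta_{i'}+\frac1t\ln\frac{A_i}{A_{i'}},\qquad A_i=\frac{n_i}{1-e^{-t\delta_i}} .
\label{spacing}
\ee
Call an occupied site \emph{regular} if $n_i=p\rho$ and $|\delta_i-p|<\delta_0$. For small fixed $\delta_0$, Eq.~(\ref{spacing}) forces the integer $i'-i$ to equal $p$ when both sites are regular. At irregular sites,
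\[
n_j^2\coth(t\delta_j/2)+\delta_j\le Cw_j .
\]
This follows from the first form of $w_j$ when the left side is large, and from compactness otherwise.

Let $i''$ be the occupied site after $i'$. The interval $(i,i']$ can contain a defect only if one of $i,i',i''$ is irregular. Equation~(\ref{spacing}) gives $i'-i\le\delta_{i'}+n_i\coth(t\delta_i/2)$. Therefore
\[
\sum_{i<j\le i'}d_j^2\le C(w_i+w_{i'}+w_{i''}).
\]
Summing over $i$ and integrating over $t\in[1,2]$ completes the proof. \hfill$\square$

\medskip\noindent\textit{Proof of Theorem 2.} We use a Peierls argument in space and imaginary time \cite{ginibre}, with Dobrushin's device of translating the interior of a contour \cite{dobrushin}. Standard stability theorems concern short-range classical interactions \cite{bku,dff} or weak long-range perturbations \cite{lapa}. To handle the dipolar tail together with unbounded occupations, we thicken each defect in proportion to its size. We fix a large integer $R\ge10p$, then a large time $T$, and finally take $J$ small and $M$ large.

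Let $\Phi$ be the sum of the $p$ crystal states. The ground state is the limit of $e^{-\beta\hat H}\Phi$, normalized, as $\beta\to\infty$. Expanding in $J$ writes $\langle\Phi|e^{-2\beta\hat H}|\Phi\rangle$ as an integral over histories $n(\tau)$, $|\tau|\le\beta$, that begin and end in crystals. The weight is $e^{-\int E\,d\tau}$ times a factor $J\omega$ for each hop $i\to j$, with $\omega=\sqrt{n_i(n_j+1)}$. We extend each history as a constant beyond $\pm\beta$. All bounds will be uniform in $\beta$.

\textit{Contours.} Tile the space-time cylinder by cells $(j,k)$, each consisting of the site $j$ and the times $|\tau-kT|\le T/2$. Let $h_{jk}$ count the hops at these times that involve any of the sites $j,\dots,j+p-1$. Set
\[
\xi_{jk}=\frac1T\int_{|\tau-kT|\le T/2}d_j\,d\tau+(p\rho+2)h_{jk}.
\]
Then $d_j\le\xi_{jk}$ throughout the cell, and $\xi_{jk}$ is either zero or at least one.

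A cell is \emph{bad} if it belongs to an arc $I$ of its row, possibly the whole row, with $\sum_I\xi\ge|I|/R$. Otherwise it is \emph{good}. At distances less than $R$ from a good cell, its row is a static crystal. So each good cell has a phase, and adjacent good cells have the same phase. Any arc $I$ containing a good cell holds at most $(p\rho+1)|I|$ bosons.

A \emph{contour} $\gamma$ is a maximal set of bad cells connected through edges or corners. Each hop lies wholly inside one contour. Let $h$ be the number of hops in $\gamma$, let $\gamma_\tau$ be its section at time $\tau$, and let $D=T^{-1}\int\sum_{j\in\gamma_\tau}d_j^2\,d\tau$. A minimal cover of each row of $\gamma$ by the defining arcs covers each cell at most twice. The number of cells therefore obeys
\be
|\gamma|\le2R\sum_\gamma\xi\le CR\,(D+h).
\label{size}
\ee

\textit{Removing a contour.} Regard the cylinder as a twice-punctured sphere. A slight thickening of $\gamma$ is connected, so each component of its complement is bounded by a single closed curve. This curve runs through good cells. Each component $O$ of the complement of $\gamma$ thus has one boundary phase $\alpha_O\in\{0,\dots,p-1\}$.

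Translate the history in each $O$ by $-\alpha_O$, and fill the rest with the crystal of phase 0. The crystalline margins are wider than $p$, so the pieces join into a valid history $n'$. It begins and ends in crystals, and hence has $N$ bosons. Its hops are those of $n$ outside $\gamma$, with unchanged times and amplitudes. Given $\gamma$, we can recover $n$ from $n'$, the phases $\alpha_O$, and the hops in $\gamma$.

\textit{Energy gain.} Write the dipolar energy as $V\sum_i\sum_{r\ge1}\bar v(r)n_in_{i+r}$. Here $\bar v=v$ for $r<M/2$, $\bar v=v/2$ at $r=M/2$, and $\bar v=0$ beyond. Then $\bar v(r)\le(\pi/2r)^3$, and by dominated convergence $\lambda=\sum_r|\bar v(r)-r^{-3}|$ tends to zero as $M\to\infty$. We claim that at each time
\begin{align}
E(n)-E(n')\ge{}&\Big(\epsilon-\frac CR-C\lambda\Big)\sum_{j\in\gamma_\tau}d_j^2\nonumber\\
&-C\lambda|\gamma_\tau| .
\label{gain}
\end{align}
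Replacing $r^{-3}$ by $\bar v$ changes $\mathcal E(X)$ by at most $V\lambda\sum n_j^2\le C\lambda\sum(1+d_j^2)$. If $\gamma_\tau$ is the whole ring, then $n'$ is a crystal and the claim follows from Lemma 2. If $\gamma_\tau$ has no defect, then $n'$ is a rotation of $n$ and the claim is immediate.

In the remaining case, take each maximal arc of $\gamma_\tau$ that contains a defect. Cut the ring just before the first and just before the last occupied site of that arc. This gives
\[
n=X_1Y_1\cdots X_qY_q,\qquad n'=X_1'Y_1\cdots X_q'Y_q
\]
up to rotation. The words $X_a$ lie in $\gamma_\tau$ and contain all its defects, so $q\le\sum_{\gamma_\tau}d_j^2$. Each $X_a'$ consists of whole crystal periods and differs in length from $X_a$ by less than $p$. Arcs without defects need no cut, since the shifts on their two sides agree.

Compare $n$, $n'$ and the periodic repetitions of the $X_a$ and $X_a'$. In all of them, the sites within $R/2$ after a cut carry the same crystal pattern. Every cut of $n$ lies within $p+1$ sites of a good cell. Hence any initial or final piece of length $r$ of any of these words holds at most $Cr$ bosons. The same bound then holds for the $r$ sites on either side of a cut in any concatenation.

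Now group the terms $n_in_{i+r}$ by the word containing $i$. Terms internal to a word, and terms with $r\le R/2$, do not depend on which of these sequences the word is placed in. The other terms cross a cut. Summed over dyadic ranges of $r$, they contribute at most
\[
C\sum_{k\ge0}\frac{(2^kR)^2}{(2^kR)^3}\le\frac{2C}R
\]
per cut. Thus $E(n)-E(n')$ equals $\sum_a[\mathcal E(X_a)-\mathcal E(X_a')]$, up to $Cq/R$ and the error from replacing $\bar v$. The $X_a$ and the $X_a'$ have the same total length and the same total particle number. The sum is therefore $\sum_a\Omega(X_a)$, and Lemma 2 gives Eq.~(\ref{gain}).

\textit{Probability of a contour.} Choose $R$ and $M$ so large that the bracket in Eq.~(\ref{gain}) exceeds $\epsilon/2$, and let $JT\le e^{-\epsilon T/2}$. Consider the auxiliary Markov process in which hops inside $\gamma$ occur at rates $\omega/T$. Sites entering $\gamma$ start with the occupations fixed by the $\alpha_O$. The total rate $\Gamma$ is at most $T^{-1}\sum_{\gamma_\tau}(2n_j+1)$, so $\int\Gamma\,d\tau\le C(|\gamma|+D)$. By Eqs.~(\ref{size}) and (\ref{gain}), the ratio of the weights of $n$ and $n'$ is at most
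\be
\Big[e^{-\int\Gamma d\tau}\prod_{\text{hops in }\gamma}\frac\omega T\Big]\,
e^{-(\epsilon T/2-CR\lambda T-CR)(D+h)} .
\label{ratio}
\ee
The bracket is the path density of the auxiliary process, and its integral over the hops in $\gamma$ is at most one. For large $T$ and $M$, the last factor is at most $e^{-\epsilon T(D+h)/4}$. There are at most $p^{4|\gamma|}$ choices of phases. Integrating over $n'$ and using Eq.~(\ref{size}), we obtain
\be
{\rm Prob}(\gamma)\le\theta^{|\gamma|},\qquad\theta=p^4e^{-\epsilon T/(CR)} .
\label{peierls}
\ee
Here $\theta$ can be made as small as we wish by increasing $T$.

\textit{Correlations.} Suppose the cells $(i,0)$ and $(j,0)$ are good but have different phases. Along row 0 the phase changes only across contours. The changes due to any one contour add up to zero unless it separates the two cells, so some contour $\gamma$ separates them. If $|\gamma|<M$, it cannot wind around the ring and must enclose one of them. Whatever its size, it thus meets row 0 within distance $|\gamma|$ of $i$ or $j$. The same is true of a contour containing either cell.

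At most $64^s$ contours of size $s$ contain a given cell. The two cells are therefore good and in the same phase, except with probability at most
\[
P=\sum_{s\ge1}(4s+2)(64\theta)^s .
\]
Outside the exceptional event, $n_in_j=p\rho\,n_i\chi_p(i-j)$, and we know that $\langle\hat n_i\rangle=\rho$. The exceptional event contributes at most $C(P+\langle d_j^2\rangle)$. The whole-ring form of Eq.~(\ref{gain}) holds for every configuration, and $\langle E\rangle$ exceeds the crystal energy by at most $2JN$. So $\langle d_j^2\rangle\le C(J+\lambda)$, which proves Eq.~(\ref{lro}).

For Eq.~(\ref{obdm}) with $i\ne j$, insert $\hat b_i^\dagger\hat b_j$ at $\tau=0$ and count it as one more hop in $\xi$ and $h$. Let $\gamma$ be the contour containing $(i,0)$. If $(j,0)$ lay in a component $O$ of its complement, we could continue the history in $O$ by the crystal $\alpha_O$ everywhere else. The result would begin and end in crystals while losing one boson, which is impossible. So $\gamma$ contains both cells, and $|\gamma|\ge|i-j|$.

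Removing $\gamma$ yields a history without insertion. In the auxiliary process we treat the inserted hop as a forced jump. It carries no factor $J$, and its amplitude is at most $C(D+h)$, which the exponential in Eq.~(\ref{ratio}) absorbs. Equation~(\ref{peierls}) then holds up to a factor $C_T$ independent of $M$, $i$ and $j$. Hence $\langle\hat b_i^\dagger\hat b_j\rangle\le C_T\sum_{s\ge|i-j|}(64\theta)^s$, and Eq.~(\ref{obdm}) follows once $64\theta\le1/e$. \hfill$\square$
\medskip

For $p\ge2$, Eq.~(\ref{lro}) gives a Bragg peak at wave number $2\pi/p$ that persists as $M\to\infty$. By Eq.~(\ref{obdm}), the largest eigenvalue of the one-body density matrix stays bounded, so the condensate fraction is $O(1/M)$.

In conclusion, at integer filling and zero hopping, a large ring of perpendicular dipoles has exactly one phase for each period $p$. The transitions are direct and first order, with no staircase between consecutive periods. Every phase persists at small hopping, with the full dipolar tail and unbounded occupations.

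Some questions remain open. At $J>0$ we have confined each step of the variance to a narrow interval, but have not proved that it is a strict discontinuity. The threshold $J_0$ is not estimated numerically, so Theorem 2 does not locate the melting lines found in Ref.~\cite{lacki}. General fractional fillings and dipoles polarized in the plane of the ring require other arguments.

\end{document}
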